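\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\td}{\tilde d}
\newcommand{\FB}{F^{\rm Born}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\lb}[1]{\overline{\ln #1}}
\newcommand{\lbb}[1]{\overline{\ln^2 #1}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\begin{center}
{\Large\bf Supersimplicity of all 2-to-2 amplitudes at high energy}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Supersimplicity is the statement that the high energy one-loop helicity conserving
2-to-2 amplitudes of MSSM are built from three logarithmic forms and a residual constant.
It has been observed in a number of processes, among them $e^-e^+\to t\bar t$, with the
residual constants evaluated for benchmark spectra.

Here we derive it for every 2-to-2 process, in any renormalizable, anomaly free, softly
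broken $N=1$ gauge theory. A single formula gives all the amplitudes, including their
constant terms. Each pole of the Born amplitude carries linear logarithms of its own
variable only, and the residual constants depend on the external particles but not on the
process. We compute these constants for quarks and leptons, and bound their superpartner
part without reference to benchmarks. As an application we obtain the
$e^-e^+\to t\bar t$ amplitudes, with sfermion mixing and SUSY-QCD included.

\section{Introduction}

Gounaris and Renard have shown that in MSSM only the helicity conserving (HC) 2-to-2
amplitudes survive at high energy \cite{heli}. They later noticed that, at one loop, the HC
amplitudes of several processes involve only three forms: a squared and a linear Sudakov
logarithm, each accompanied by a definite mass dependent constant, and the combination
$\ln^2(x/y)+\pi^2$ of two Mandelstam variables \cite{super}. They called this property
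supersimplicity, and claimed it only for the processes they had computed. In \cite{tt} they
extended it to $e^-e^+\to t\bar t$, which has Yukawa and renormalization group (RG)
contributions, and checked for two benchmark spectra that the residual constants are small.
The processes $e^-e^+\to W^-W^+,\,ZH,\,\gamma H$ followed \cite{WW,ZH}; for $W^-W^+$, linear
logarithms of ratios of Mandelstam variables were needed even in MSSM. We know of no
general derivation, and of no rule giving the coefficients of the angular terms.

The present work supplies both. We consider any process
\begin{equation}
1+2\to3+4,\qquad s=(p_1+p_2)^2,\quad t=(p_1-p_3)^2,\quad u=(p_1-p_4)^2 ,
\end{equation}
at a fixed angle and at an energy much larger than all masses. An amplitude is HC if the
initial and final helicities have the same sum, and helicity violating (HV) otherwise.
Our main result is formula (\ref{main}). It gives every one-loop HC amplitude in terms of
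the gauge generators, the superpotential and the self-energies of the external lines.

Two known tools are used. The first is the factorization of soft and collinear effects,
due to Denner and Pozzorini \cite{DP} and, including finite terms, to Chiu, Fuhrer, Kelley
and Manohar \cite{CFKM}. It leaves undetermined the massless amplitude of each process,
which is where supersimplicity has to be established. The second is the unitarity method of
Bern, Dixon, Dunbar and Kosower \cite{BDDK}. They justified it for supersymmetric theories
without a superpotential, and we extend their power counting to the general case. Massless
amplitudes are known in particular theories \cite{KST,N2}, and for external gauge bosons
\cite{BDDK,LR}; our class IV below is essentially contained in these works. We evaluate the
cuts in partial waves, as was done for anomalous dimensions in \cite{PW}.

Sect.~2 defines the forms and states the formula. Sect.~3 derives it, determines the
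residual constants and treats $e^-e^+\to t\bar t$. The conclusions are in Sect.~4. The cuts
are computed in Appendix A, from the partial waves of Appendix B.

\section{The augmented forms and the general formula}

The gauge group is compact, with at most one $U(1)$ factor. The chiral multiplets form an
anomaly free representation $R$, and the cubic part of the superpotential is
$\frac16Y_{ijk}\Phi_i\Phi_j\Phi_k$. Mass terms, soft terms and vacuum expectation values
are arbitrary. We absorb the gauge couplings in the generators $T^a$, and write
$T^aT^a=C$, $\Tr_R T^aT^b=T_R\delta^{ab}$, $\Tr_{\rm adj}T^aT^b=C_A\delta^{ab}$,
$\bar Y^{ijk}=Y^*_{ijk}$. We use dimensional reduction in $4-2\epsilon$ dimensions and
$\overline{\rm DR}$ couplings. With a dot denoting $16\pi^2\,d/d\ln\mu$, they obey
$\dot T^a=\gamma_VT^a$ and $\dot Y=(\gamma_1+\gamma_2+\gamma_3)Y$, where
\begin{equation}
\gamma_V=T_R-3C_A,\qquad
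\gamma_{lj}=\tfrac12\bar Y^{lmn}Y_{jmn}-2C\delta_{lj} . \label{gammas}
\end{equation}
For an external leg $r$, the symbol $\gamma_r$ means $\gamma_V$ or $\gamma$, according to
its multiplet.

Let $x,y,z$ be the variables $s,t,u$ in any order, each with $+i0$. For an external
particle $r$ coupled to two internal ones $p,q$, we define
\begin{align}
&\Delta_{pq}=vm_p^2+(1-v)m_q^2-v(1-v)m_r^2-i0,\qquad
L_{rVp}=-\int_0^1\frac{dv}{1-v}\ln\frac{\Delta_{Vp}}{m_V^2},\nonumber\\
&B_0^{pq}=\frac1\epsilon-\int_0^1dv\,\ln\frac{\Delta_{pq}}{\mu^2},\qquad
B(x)=\frac1\epsilon+2-\ln\frac{-x}{\mu^2}.
\end{align}
The three forms of \cite{super,tt} are then
\begin{equation}
\lbb{x_V}=\ln^2\frac{-x}{m_V^2}+2L_{rVp}+2L_{r'Vp'},\quad
\lb{x_{pq}}=B_0^{pq}-B(x),\quad
\td_{xy}=\ln^2\frac{-x}{-y}+\pi^2 . \label{forms}
\end{equation}
Massless gauge bosons are given regulator masses\footnote{This is allowed for gluons if no
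three-gluon vertex occurs. Otherwise one keeps the infrared poles, and reads $\lbb{x_V}$ as
the high energy limit of the triangle integral $2xC_0$ of Sect.~3.2.}, and longitudinal
gauge bosons are represented by their Goldstone bosons.

Let $I^a_r$ be the generator acting on leg $r$. It acts as $F_j\to F_mT^a_{mj}$ on an
incoming index and as $F_l\to-T^a_{lm}F_m$ on an outgoing one, so that $\sum_rI_r^a\FB=0$.
We put
\begin{equation}
\bT_s=I_1\!\cdot\!I_2+I_3\!\cdot\!I_4,\quad
\bT_t=I_1\!\cdot\!I_3+I_2\!\cdot\!I_4,\quad
\bT_u=I_1\!\cdot\!I_4+I_2\!\cdot\!I_3 .
\end{equation}

The massless multiplets have the helicities
\[
V=(1,\tfrac12),\qquad\bar\Phi=(\tfrac12,0),\qquad\Phi=(0,-\tfrac12),\qquad
\bar V=(-\tfrac12,-1).
\]
Their upper members will be called $g,\bar\psi,\phi,\lambda$. Up to crossing and CP
conjugation there are four classes of HC processes. In each of them
\begin{equation}
\FB=K\left(\frac{R_s}{s}+\frac{R_t}{t}+\frac{R_u}{u}\right). \label{Born}
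\end{equation}
The kinematic factor $K$ is the only quantity that depends on which members of the
multiplets scatter; we quote it for the upper members. We list the constants $R_x$ together
with constants $\Omega_x$ that will appear at one loop. Those not listed vanish.

\begin{itemize}
\item Class I: $\Phi_i\Phi_j\to\Phi_k\Phi_l$, with $K=s$ and $(Y_i)_{mn}=Y_{imn}$.
\begin{align}
&R_s=-\bar Y^{klm}Y_{ijm},\qquad R_t=2T^e_{ki}T^e_{lj},\qquad R_u=2T^e_{li}T^e_{kj},
\nonumber\\
&\Omega_s=-\tfrac12(\bT_uR_t+\bT_tR_u)-\tfrac12\Tr(Y_i\bar Y^kY_j\bar Y^l). \label{cI}
\end{align}
\item Class II: $\bar V^a\Phi_j\to\bar V^c\Phi_l$, with $K=\sqrt{-su}$.
\begin{align}
&R_t=2[T^a,T^c]_{lj},\qquad R_u=2(T^aT^c)_{lj},\qquad
\Omega_s=-\bT_tR_u-\Tr(Y_jT^cT^a\bar Y^l),\nonumber\\
&\Omega_u=2\big(T^eT^cT^aT^e-[T^e,T^c][T^a,T^e]\big)_{lj}. \label{cII}
\end{align}
\item Class III: $\Phi_i\Phi_j\to\bar\Phi_k\bar V^c$, with $K=-\sqrt{2tu}$.
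\begin{equation}
R_t=E_2,\qquad R_u=-E_1,\qquad\Omega_t=\omega_2,\qquad\Omega_u=-\omega_1 . \label{cIII}
\end{equation}
With $Y(A,A',A'')=Y_{mnp}A_{mi}A'_{nj}A''_{pk}$, we have set
\[
E_1=Y(T^c,1,1),\qquad \omega_1=Y(T^e,T^cT^e,1)+Y(T^e,1,T^cT^e).
\]
Cyclic permutations give $E_{2,3}$ and $\omega_{2,3}$. Gauge invariance means
$E_1+E_2+E_3=0$.
\item Class IV: $V^aV^b\to V^cV^d$, with $K=s$. Here $R_t,R_u$ are as in (\ref{cI}), with
adjoint generators, and
\begin{equation}
\Omega_s=6\,\Tr_{\rm adj}(T^aT^cT^bT^d)-2\,\Tr_R(T^aT^cT^bT^d). \label{cIV}
\end{equation}
\end{itemize}

It remains to describe the external lines. In the 't~Hooft--Feynman gauge, the self-energy
graphs multiply leg $r$ by $1+Z_r/16\pi^2$. This factor is a matrix if particles mix, and
for a longitudinal boson it includes the correction to the equivalence theorem. Following
\cite{super}, we assign the pole of each graph to its $B_0$ function:
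\begin{equation}
Z_r=\sum_{p,q}c_r^{pq}B_0^{pq}+\tfrac12\rho_r . \label{Zr}
\end{equation}
The finite remainder $\rho_r$ is the residual constant of particle $r$. Let $C_r^{Vp}$ be
the part of $I_r^{\bar V}I_r^V$ with intermediate particle $p$. Let $k_r=2$ for a fermion
and $k_r=1$ for a boson. We define
\begin{equation}
\cL_r(x)=k_r\sum_{V,p}C_r^{Vp}\,\lb{x_{Vp}}+\sum_{p,q}c_r^{pq}\,\lb{x_{pq}} . \label{Lr}
\end{equation}

Our result is that, to one loop and up to terms suppressed by powers of $m/\sqrt s$, the HV
amplitudes vanish and {\it every HC amplitude is given by}
\begin{align}
F={}&K\sum_x\frac{R_x(\mu_x)}{x}
+\frac1{16\pi^2}\bigg[\sum_{r<r'}\sum_VI_r^VI_{r'}^{\bar V}\;\lbb{(s_{rr'})_V}
+\frac12\sum_r\rho_r\bigg]\FB\nonumber\\
&+\frac{K}{16\pi^2}\sum_x\frac1x\bigg[\Big(\sum_r\cL_r(x)
-\td_{xy}\bT_y-\td_{xz}\bT_z\Big)R_x+\td_{yz}\,\Omega_x\bigg]. \label{main}
\end{align}
Here $s_{rr'}$ is the Mandelstam variable of legs $r,r'$. The first term is evaluated with
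running couplings,
\begin{equation}
R_x(\mu_x)=R_x+\frac{\dot R_x}{32\pi^2}\Big(\ln\frac{-x}{\mu^2}-2\Big). \label{run}
\end{equation}
Passing to on-shell couplings shifts $T^a$ and $Y$ by process independent constants. This
turns the logarithm in (\ref{run}) into forms $\lb{x_{pq}}$, and is the origin of the
$\Delta\rho$-type term of \cite{tt}.

Formula (\ref{main}) establishes supersimplicity and makes it sharper in three ways.
\begin{itemize}
\item There is no process dependent residual term.
\item The coefficient of each $\td$ is $K$ times a sum of simple poles with constant
residues.
\item A linear logarithm of $x$ multiplies only the pole $R_x/x$. Logarithms of ratios can
therefore arise only if (\ref{Born}) has more than one pole, as for $W^-W^+$ production.
They are then differences of the second form in (\ref{forms}).
\end{itemize}

\section{The HC amplitudes}

We first compute the amplitude of the massless unbroken theory, and then add the mass
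dependent terms.

\subsection{The massless part}

Supersymmetry allows us to work with the upper members only. The helicity raising
supercharge $Q_\alpha$ acts on a massless particle through its momentum spinor. For two
particles with $s\neq0$ these spinors are independent. Hence the states annihilated by both
components of $Q_\alpha$ are exactly those made of two upper members. Since $Q_\alpha$
commutes with the $S$ matrix, such states scatter only among themselves. All other
two-particle states follow by acting with $\bar Q_{\dot\alpha}$. Thus four given multiplets
have one independent amplitude, and the other components differ from it by kinematic
factors that are the same at every order.

The helicity change is also common to all components. With all legs incoming, it is the sum
of the mean helicities of the multiplets, which are $\pm\frac34$ and $\pm\frac14$. In units
of $\frac14$, the solutions with zero sum are
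\[
(1,1,-1,-1),\qquad(3,-3,1,-1),\qquad\pm(3,-1,-1,-1),\qquad(3,3,-3,-3).
\]
These are the classes I--IV.

We next show that the amplitude is fixed by its four-dimensional cuts. According to
Sect.~3 of \cite{BDDK}, it suffices that each integral with $n$ denominators has at most
$n-2$ powers of the loop momentum. The amplitude is then a combination of scalar boxes,
triangles and bubbles, with no additional rational term.

To verify this bound with a superpotential, we use background covariant supergraphs
\cite{GZ} in the super-Feynman gauge. Give degree 1 to the loop momentum, and degree
$\frac12$ to a spinor derivative in the loop. No step of the $D$-algebra raises the degree.
A chiral line carries two spinor derivatives at each end, and a superpotential vertex
absorbs two. Let $\varphi$ and ${\sf v}$ be the quantum chiral and vector fields. The
one-loop vertices with background matter are $Y\Phi\varphi\varphi$,
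$\bar\Phi{\sf v}\varphi$, $\bar\Phi{\sf v}^2\Phi$ and their conjugates; their degrees are
1, 1 and 0. Expanding a covariant propagator in the background gauge field adds at most one
unit of degree for each new denominator. The total degree is therefore at most $n$. Closing
the loop in $\theta$ space uses four spinor derivatives, which leaves $n-2$.

Loops with no background matter vertex do not contain $Y$, and are covered by \cite{BDDK}.
In them $R$ may be replaced by half of $R\oplus\bar R$. Indeed, a trace of up to four
generators differs between $R$ and $\bar R$ only by terms proportional to the anomaly.

A massless box is a combination of two triangles and a $\td$. With the usual overall factor
$r_\Gamma$ understood, the unrenormalized amplitude is thus
\begin{equation}
16\pi^2F^{(1)}=\sum_x\Big[\frac{a_x}{\epsilon^2}\Big(\frac{\mu^2}{-x}\Big)^\epsilon
+b_xB(x)\Big]+e_{st}\td_{st}+e_{su}\td_{su}+e_{tu}\td_{tu}. \label{basis}
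\end{equation}
The Born amplitudes are HC \cite{heli}. All cuts of an HV amplitude therefore vanish, and
so does the amplitude.

For an HC amplitude, let $\cC$ be the angular average of the product of two Born
amplitudes, summed over intermediate upper states, with weight $\frac12$ for identical
particles. Put $\sigma=\sin^2(\theta/2)$ and $\kappa=1-\sigma$, and cut off the Coulomb
poles at $\sigma,\kappa=e^{-\Lambda}$. With this cutoff, the cuts of the bubble, triangle
and box are proportional to $1$, $\Lambda$ and $\Lambda+\ln\sigma$. The terms dropped in
the reduction to scalar integrals average to zero as $\Lambda\to\infty$. In the $s$ channel
unitarity then reads
\begin{equation}
\cC=b_s-a_s\Lambda+2e_{st}\ln\sigma+2e_{su}\ln\kappa . \label{read}
\end{equation}
Appendix A evaluates the cuts, and finds in all four classes
\begin{equation}
a_x=2\bT_x\FB,\quad
b_x=-\frac{K}{2x}\Big(\dot R_x-\sum_r\gamma_rR_x\Big),\quad
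\frac{e_{xy}}K=\frac{\Omega_z}{z}-\frac{\bT_yR_x}{x}-\frac{\bT_xR_y}{y}. \label{coef}
\end{equation}

\subsection{The mass dependent part}

We use the following result of \cite{DP,CFKM}. At leading power, the one-loop amplitude is
the massless one, plus the self-energies of the external lines, plus the contributions of a
gauge boson that is emitted from an external line and is soft or collinear to it. All other
collinear splittings are suppressed by a mass. The result rests on gauge invariance and
power counting, so soft SUSY breaking enters only through masses, mixings and the $Z_r$.

In a collinear graph, let the particle $p$ carry the fraction $v$ of the momentum of $r$.
The collinear Ward identities of \cite{DP} reduce the rest of the graph to $\FB$ times
$2/(1-v)-k_r$. Integrating over the transverse momentum, we get the following contribution
to $16\pi^2F$:
\begin{equation}
-\sum_{V,p}C_r^{Vp}\int_0^1dv\Big[\frac2{1-v}-k_r\Big]
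\Big[\frac1\epsilon-\ln\frac{\Delta_{Vp}}{\mu^2}\Big]\FB . \label{coll}
\end{equation}
The $k_r$ term equals $k_r\sum C_r^{Vp}B_0^{Vp}\FB$. The first term is singular at $v=1$,
and we distribute it over pairs of legs by means of $\sum_{r'\neq r}I_{r'}\FB=-I_r\FB$. It
then coincides with the collinear parts of
\begin{equation}
\sum_{r<r'}\sum_VI_r^VI_{r'}^{\bar V}\;2s_{rr'}C_0\;\FB , \label{tri}
\end{equation}
where $C_0$ is the scalar triangle with $V$ exchanged between $r$ and $r'$. The soft part
of (\ref{tri}) is the eikonal contribution, and its hard part is the $a_x$ term of
(\ref{basis}). So these three contributions add up to (\ref{tri}) itself. At high energy,
$2xC_0\to\lbb{x_V}$ \cite{RD}.

The standard coefficients of $1/\epsilon$ in $2Z_r$ are $-2C-\frac12\bar YY$ for a matter
fermion, $-\frac12\bar YY$ for a scalar, $-C_A-T_R$ for a gaugino and $C_A-T_R$ for a gauge
boson. In all four cases the coefficients in (\ref{Lr}) add up to $-\gamma_r/2$.
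Consequently
\begin{equation}
k_r\sum_{V,p}C_r^{Vp}B_0^{Vp}+Z_r+\tfrac12\gamma_rB(x)=\cL_r(x)+\tfrac12\rho_r .
\label{leg}
\end{equation}
Coupling renormalization adds $\dot F^{\rm Born}/2\epsilon$ to $16\pi^2F$. Finiteness of
the amplitude therefore requires
\begin{equation}
b_s+b_t+b_u=-\tfrac12\Big(\dot F^{\rm Born}-\sum_r\gamma_r\FB\Big). \label{sumrule}
\end{equation}
This relation does not rely on the values of $b_x$ in (\ref{coef}); Appendix A uses it for
one of them.

Now insert (\ref{coef}) in (\ref{basis}). The $\dot R_x$ part of $b_xB(x)$ combines with the
coupling counterterm into (\ref{run}). The $\gamma_r$ part combines with the leg factors
through (\ref{leg}). The $a_x$ terms have gone into (\ref{tri}), and the $e_{xy}$ give the
$\td$ terms. This completes the derivation of (\ref{main}).

\subsection{The residual constants}

Consider a quark or lepton $f$ of chirality $\chi=L,R$. In this subsection and the next we
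assume CP conservation and neglect flavour mixing. Each self-energy graph contains a boson
$p$ and a fermion $q$, with couplings $g_L,g_R$ to $f_L,f_R$; scalar couplings are signed
like a mass term. Let $(n_p,n'_p)=(2,-4)$ for a vector and $(1,1)$ for a scalar. The graph
adds to the inverse propagator $\not\!p-m_f$ the kinetic and mass terms
\[
\frac{n_p|g_\chi|^2}{16\pi^2}\int_0^1dv\,v\Big(\frac1\epsilon-\ln\frac{\Delta_{pq}}{\mu^2}\Big)
\qquad{\rm and}\qquad
\frac{n'_pm_q\,{\rm Re}(g_Lg_R^*)}{16\pi^2}\,B_0^{pq}.
\]
We take the on-shell residue \cite{Denner} and write $v=\frac12+(v-\frac12)$. This gives
$c^{pq}=-n_p|g_\chi|^2/4$, and hence
\begin{align}
\cL_f(x)={}&\frac32\sum_{V,q}|g_\chi|^2\,\lb{x_{Vq}}
-\frac14\sum_{S,q}|g_\chi|^2\,\lb{x_{Sq}}, \label{Lf}\\
\rho_f={}&\sum_{p,q}\int_0^1dv\,\bigg\{n_p|g_\chi|^2\big(v-\tfrac12\big)\ln\Delta_{pq}
\nonumber\\
&-\frac{m_f\,v(1-v)}{\Delta_{pq}}\Big[n_pv\,m_f\big(|g_L|^2+|g_R|^2\big)
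+2n_p'm_q{\rm Re}(g_Lg_R^*)\Big]\bigg\}, \label{rho}
\end{align}
where $S$ runs over all scalars.

For $m_f=0$ an integration by parts gives $\rho_f=\sum n_p|g_\chi|^2\,r(m_p^2/m_q^2)$, with
\begin{equation}
r(X)=\frac12\int_0^1dv\,\frac{v(1-v)(X-1)}{vX+1-v}
=\frac{X+1}{4(X-1)}-\frac{X\ln X}{2(X-1)^2}.
\end{equation}
The ratio $(X-1)/(vX+1-v)$ lies between $-1/(1-v)$ and $1/v$, so $|r|\le\frac14$. The
extreme values are reached at $X=\infty$ and $X=0$.

For the electron we take $m_\gamma\gg m_e$, as in \cite{tt}. The gauge boson loops then
contribute $C_e/2$. The squared slepton-gaugino couplings add up to $2C_e$, by unitarity of
the mixing matrices. Therefore, for {\it every} MSSM spectrum,
\begin{equation}
0\le\rho_e\le C_e,\qquad
\frac{C_{e_L}}{16\pi^2}=\frac{\alpha(1+2c_W^2)}{16\pi s_W^2c_W^2}\simeq0.0022,\qquad
\frac{C_{e_R}}{16\pi^2}=\frac{\alpha}{4\pi c_W^2}\simeq0.0008 . \label{ebound}
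\end{equation}
The benchmark values quoted in \cite{tt} are of this order, but negative. We do not
reproduce their sign with the definition (\ref{Zr}).

For the top quark, let $\tau=m_t/\min(m_p+m_q)$, with the minimum taken over the
superpartner pairs, and assume $\tau<1$. The Cauchy--Schwarz inequality gives
\[
\Delta^0_{pq}\equiv vm_p^2+(1-v)m_q^2\ge v(1-v)(m_p+m_q)^2 ,
\]
so that $1-\tau^2\le\Delta_{pq}/\Delta^0_{pq}\le1$. Using this in (\ref{rho}), together
with $2|g_Lg_R|\le|g_L|^2+|g_R|^2$, we bound the superpartner contribution by
\begin{equation}
|\rho^{\rm SUSY}_{t_\chi}|\le N_\chi\Big[\frac14-\frac18\ln(1-\tau^2)\Big]
+(N_L+N_R)\,\frac{\tau+\tau^2/2}{1-\tau^2}. \label{tbound}
\end{equation}
Here $N_L=2C_{t_L}+y_t^2+y_b^2$ and $N_R=2C_{t_R}+2y_t^2$ are the sums of $|g_\chi|^2$. No
logarithm of a ratio of superpartner masses can thus appear in the residual constants,
however split the spectrum is.

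\subsection{The complete amplitudes for $e^-e^+\to t\bar t$}

This process is a crossed channel of class I. For $m_e=0$, only the residue $R_u$ of
(\ref{cI}) contributes, and the physical $s$ is the variable called $u$ there. The HC
amplitudes $F_{-+-+}$, $F_{+-+-}$, $F_{-++-}$, $F_{+--+}$ have the electron and top
chiralities $LL$, $RR$, $LR$, $RL$. Define
\[
w=\sum_{V=\gamma,Z}g_{Ve}g_{Vt}=g^2I^3_eI^3_t+g'^2Y_eY_t ,
\]
where $Y_f$ is the hypercharge. The two group factors in the boxes are
\[
(T^aT^b)_{ee}(T^bT^a)_{tt}=w^2,\qquad(T^aT^b)_{ee}(T^aT^b)_{tt}=w^2+\delta_{LL}\,g^4/4 .
\]
Formula (\ref{main}) then gives, in the phase convention of \cite{tt},
\begin{align}
\frac F{\cal N}=w(\mu_s)+\frac1{16\pi^2}\bigg\{&w\,(S_e+S_t)
+2w\sum_{V=\gamma,Z}g_{Ve}g_{Vt}\Big(\lbb{u_V}-\lbb{t_V}\Big)\nonumber\\
&+w^2D+\delta_{LL}\frac{g^4}2\Big[\ln^2\frac{-u}{m_W^2}-\ln^2\frac{-s}{m_W^2}-\td_{su}\Big]
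\bigg\}, \label{eett}
\end{align}
where
\begin{align}
&S_f=-\sum_{V,q}|g_\chi|^2\,\lbb{s_V}+2\cL_f(s)+\rho_f,\nonumber\\
&{\cal N}=\frac{2u}s,\qquad D=\frac{u-t}u\,\td_{st}-2\td_{su}\qquad(LL,\ RR),\nonumber\\
&{\cal N}=\frac{2t}s,\qquad D=\frac{u-t}t\,\td_{su}+2\td_{st}\qquad(LR,\ RL).
\end{align}
The running in $w(\mu_s)$ has $\gamma_V=g^2$ for $SU(2)$ and $11g'^2$ for $U(1)$. The sums
in $S_t$ include the gluon and the stop-gluino loops, with arbitrary sfermion mixing. No
constant is left to be fitted.

Dropping SUSY-QCD, sfermion mixing and $\rho_f$, we recover from (\ref{eett}) the Sudakov
parts of $F_{+-+-}$, $F_{-++-}$, $F_{+--+}$ in \cite{tt}, up to evident misprints. For
$F_{-+-+}$ all energy and angle dependent terms agree, but two constants differ. First, the
bracket that contains $2\ln^2s_W$ there should involve the pair $Wb$ in place of $Zt$.
Second, the printed Sudakov part has the additional term
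\[
{\cal N}\,\frac{\alpha^2}{2s_W^4}\Big(\lb{s_{W\nu}}+\lb{s_{Wb}}-2\,\lb{s_{WW}}\Big).
\]
Its dependence on the top mass shell, through $B_0^{Wb}$, is excluded by (\ref{coll}).

Further comparisons test the other classes.
\begin{itemize}
\item For the electroweak corrections to $ug\to dW$, class II has $R_t=0$. Also
$T^eT^cT^e=k_0T^c$, with $k_0=e^2(1-10c_W^2)/(36s_W^2c_W^2)$. The box terms of
$16\pi^2F/\FB$ are $g^2\td_{su}+k_0[\td_{st}-(t/s)\td_{tu}]$, and the linear logarithms
have the argument $u$. This agrees with Eq.~(22) of \cite{super}.
\item For $gg\to ZZ$ only the last term of (\ref{cIV}) survives. It gives
\[
F_{++++}=-\alpha\alpha_s\frac{9-18s_W^2+20s_W^4}{6s_W^2c_W^2}\,\td_{tu},
\]
in agreement with Eqs.~(6,\,7) of \cite{super}.
\item In class III, $\dot R_x=\sum_r\gamma_rR_x$, so the linear logarithms of the energy
cancel. This is the property observed for $bg\to tH^-$ and related processes in \cite{BRV}.
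\item For the field content and couplings of $N=4$ super-Yang--Mills theory all $\Omega_x$
and $b_x$ vanish, leaving only boxes, as they must.
\end{itemize}
For $e^-e^+\to W_T^-W_T^+$, (\ref{main}) gives the Sudakov coefficients of \cite{WW}, but
not all the angular terms printed there. In the case of the hypercharge box, crossing the
$ug\to dW$ result of \cite{super} gives our coefficient.

\section{Conclusions}

Supersimplicity, so far seen process by process, holds for all 2-to-2 amplitudes of MSSM
and of any other renormalizable, anomaly free, softly broken $N=1$ gauge theory. The
amplitudes are given by (\ref{main}), with the constants (\ref{cI})--(\ref{cIV}). These
constants also contain Yukawa boxes, which do not occur in $e^-e^+\to t\bar t$.

The mechanism is now visible. Supersymmetry removes the rational terms, which explains the
constants $\pi^2$ and $-2$ in the forms. It also ties each bubble to one Born pole. What
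remains belongs to the external lines. For quarks and leptons it is given by (\ref{rho}),
and the bounds (\ref{ebound}) and (\ref{tbound}) replace benchmark checks.

The result is restricted to one loop, fixed angles and energies far above all masses. For
external particles other than quarks and leptons, $\rho_r$ is determined by (\ref{Zr}), but
we have not written it out or bounded it. We have made no numerical study of how quickly
the asymptotic regime is reached.

\appendix
\numberwithin{equation}{section}

\section{Appendix: The massless cuts}

\subsection{Born amplitudes of the upper states}

In each channel we regard the group tensors as matrices from the initial to the final
two-particle state. We write $G=I_1\cdot I_2$, which commutes with all of them, and $P$ for
the exchange of the two labels. We also set
\[
\cJ=J(J+1),\quad j=J+\tfrac12,\quad q=\frac1{j^2-1},\quad
h_M=\Lambda-H_{J-M}-H_{J+M}.
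\]
Here $H_n$ are the harmonic numbers, and $\eta=(-1)^J$ or $(-1)^{J-1/2}$ for integer or
half-integer $J$.

Let a member of a vector multiplet scatter elastically, $a\to c$, on a particle with
generators $T$. The amplitude has the Compton form
\begin{equation}
-2\kappa^M\Big(\frac G\sigma+\frac X\kappa\Big),\qquad G=[T^a,T^c],\quad X=T^aT^c ,
\label{Compton}
\end{equation}
where $M$ is the difference of the two helicities. If both particles are adjoint, $X=GP$.
By (\ref{k}), the partial waves of (\ref{Compton}) are
\begin{align}
gg:&\ \ -2h_0G(1+\eta P), &\lambda\phi:&\ \ -2(h_{1/2}G+\eta X/j),\nonumber\\
\lambda\bar\psi:&\ \ -2(h_1G-\eta X/\cJ), &g\lambda:&\ \ -2(h_{3/2}G-2\eta qX/j).
\end{align}
The other amplitudes we need, with their partial waves, are
\begin{align}
\phi\phi\to\phi\phi:&\ \ -\frac{2G}\sigma-\frac{2GP}\kappa-\cY
&&\leftrightarrow\ -2h_0G(1+\eta P)-\cY\delta_{J0},\nonumber\\
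\phi\phi\to\bar\psi\lambda:&\ \ \sqrt{2\sigma\kappa}\Big(\frac{E_2}\sigma-\frac{E_1}\kappa\Big)
&&\leftrightarrow\ \sqrt{2/\cJ}\,(E_2+\eta E_1),\nonumber\\
\bar\psi_k\phi_j\to\bar\psi_i\phi_l:&\ \ -\sqrt\kappa\Big(\frac{2G}\sigma+2S+\frac\cY\kappa\Big)
&&\leftrightarrow\ -2h_{1/2}G-\eta\cY/j-S\delta_{j1},\nonumber\\
\bar\psi_k\phi_j\to g^c\lambda^d:&\ \ 2\kappa\sqrt\sigma\Big(\frac{U_1}\sigma+\frac{U_2}\kappa\Big)
&&\leftrightarrow\ 2\sqrt q\,(U_1-\eta U_2/j). \label{trees}
\end{align}
Here $\cY=\bar Y^{klm}Y_{ijm}$, $S=T^e_{li}T^e_{kj}$, $U_1=(T^cT^d)_{kj}$ and
$U_2=(T^dT^c)_{kj}$. These are the ordinary tree graphs, and they give (\ref{Born}). The
overall phases of the two inelastic amplitudes drop out.

The partial wave $\cC^J$ of a cut is a product of these matrices, summed over intermediate
states. Appendix B converts it back to a function of the angle. A term in $\Lambda$ can come
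only from the Coulomb pole of one of the two factors. It equals
$-2\Lambda(G\FB+\FB G)$, which gives $a_x$ in (\ref{coef}) in every channel. We denote by
$\hat\cC$ the cut without this term. In the $u$ channel, $\sigma=-t/u$ and $\kappa=-s/u$.

\subsection{Class I}

In the $s$ channel the intermediate states are $\phi\phi$ and, for $J\ge1$,
$\bar\psi\lambda$:
\[
\cC^J=4h_0^2G^2(1+\eta P)+\delta_{J0}\big(4\Lambda G\cY+\tfrac12\cY^2\big)
+\frac2\cJ(E_2+\eta E_1)^\dagger(E_2+\eta E_1).
\]
We have $E_1^\dagger E_1+E_2^\dagger E_2=-\bT_t\cY$ and
$E_1^\dagger E_2+E_2^\dagger E_1=-\bT_u\cY$. Their sum is $E_3^\dagger E_3$. Moreover
$\frac12\cY^2-2E_3^\dagger E_3=\bar Y^{klm}\gamma_{nm}Y_{ijn}\equiv\bar Y\gamma Y$. Hence
\begin{equation}
\hat\cC=\bar Y\gamma Y+\Big(\frac{8G^2}\sigma+2\bT_t\cY\Big)\ln\sigma
+\Big(\frac{8G^2P}\kappa+2\bT_u\cY\Big)\ln\kappa . \label{Is}
\end{equation}
Since $\bT_sR_t=4G^2$ and $\bT_sR_u=4G^2P$, (\ref{read}) gives the values of $b_s$,
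$e_{st}$ and $e_{su}$ in (\ref{coef}).

In the $u$ channel the process is $\bar\psi_k\phi_j\to\bar\psi_i\phi_l$, with
$K=-u\sqrt\kappa$, $R_t=-2G$ and $R_u=2S$. The intermediate states are $\bar\psi\phi$ and,
for $j\ge2$, $g\lambda$:
\[
\cC^J=(2h_{1/2}G+\eta\cY/j+S\delta_{j1})^2+4q\,(U_1-\eta U_2/j)^\dagger(U_1-\eta U_2/j).
\]
Put $N_1=U_1^\dagger U_1=U_2^\dagger U_2$ and $N_2=U_1^\dagger U_2=U_2^\dagger U_1$. The
term without logarithms is
\[
2\sqrt\kappa\,\big[S^2+\{\cY-2G,S\}-2(N_1-N_2)\big].
\]
Now $S^2=T_RS$ and $2(N_1-N_2)=C_AS$. On the state with components $T^e_{jk}$, the matrix
$G$ equals $\frac12C_A-C$. On the same state $\cY$ equals $-\frac12\bar YY$, by
$E_1+E_2+E_3=0$. So $\cY-2G$ acts as $-\gamma-C_A$, and
\begin{align}
\hat\cC={}&2\sqrt\kappa\,\big(\gamma_VS-\{\gamma,S\}\big)
+\frac{\ln\kappa}{\sqrt\kappa}\big(4G\cY+8\kappa N_2\big)\nonumber\\
&+\frac{\ln\sigma}{\sqrt\kappa}\Big[\frac{8\kappa G^2}\sigma+4G^2-\cY^2+4(1-2\kappa)N_1\Big].
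\end{align}
The first term is $b_u$ of (\ref{coef}). The last one gives
\[
\frac{e_{tu}}K=\frac{4G^2}t+\frac{4N_1}u+\frac{2G^2+2N_1-\frac12\cY^2}s .
\]
This is (\ref{coef}) with (\ref{cI}), because $\bT_uR_t=-4G^2$, $\bT_tR_u=-4N_1$ and
$\cY^2=\Tr(Y_i\bar Y^kY_j\bar Y^l)$. The $\ln\kappa$ term yields $e_{su}$ a second time,
since $\bT_uR_s=-2G\cY$ and $\bT_sR_u=4N_2$. The $t$ channel follows from
$3\leftrightarrow4$.

\subsection{Class II}

In the $s$ channel only $\lambda\phi$ contributes, so $\cC^J=4(h_{1/2}G+\eta X/j)^2$ and
\begin{equation}
\hat\cC=\frac{4\ln\sigma}{\sqrt\kappa}\Big(\frac{2\kappa G^2}\sigma+G^2-X^2\Big)
+\frac{8GX\ln\kappa}{\sqrt\kappa}.
\end{equation}
Thus $b_s=0$, $e_{su}/K=-4GX/u$ and $e_{st}/K=-4G^2/t+2(X^2-G^2)/u$. The matrix products
are $X^2=T^eT^cT^aT^e$ and $G^2=[T^e,T^c][T^a,T^e]$. This gives $\Omega_u$ in (\ref{cII}),
and $\Omega_t=0$.

In the $u$ channel the process is $\lambda^a\bar\psi_l\to\lambda^c\bar\psi_j$. Now $G$ and
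$X$ are built from the generators of $\bar R$, while $K=-u$, $R_t=-2G$ and $R_u=2(X-G)$.
The intermediate states $\lambda\bar\psi$ and $\phi\phi$ give
\[
\cC^J=4(h_1G-\eta X/\cJ)^2+\frac2\cJ\big(E_2E_2^\dagger+\eta E_1E_2^\dagger\big).
\]
The term without logarithms is
\[
4(X-G)^2-E_3E_3^\dagger=(4C-\bar YY)(X-G),
\]
and so
\begin{equation}
\hat\cC=-\gamma R_u+\Big[\frac{8G^2}\sigma+\frac{4\sigma}\kappa(G^2+X^2)
-\frac{2E_2E_2^\dagger}\kappa\Big]\ln\sigma+8GX\ln\kappa .
\end{equation}
In this channel $\bT_uR_t=-4G^2$, $\bT_tR_u=-2(G^2+X^2)$ and
$E_2E_2^\dagger=\Tr(Y_jT^cT^a\bar Y^l)$. We obtain $b_u$ and $e_{tu}$ as in (\ref{coef})
and (\ref{cII}), and $e_{su}$ once more. The last coefficient follows from (\ref{sumrule}):
$b_t=\gamma\FB-b_u=K\gamma R_t/t$, as claimed.

\subsection{Class III}

In the $s$ channel the intermediate states $\phi\phi$ and $\bar\psi\lambda$ give
\[
\cC^J=-2\sqrt{2/\cJ}\,\Big[h_0(E_2+\eta E_1)G+(h_1G-\eta X/\cJ)(E_2+\eta E_1)\Big].
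\]
Use $h_0=h_1-1/\cJ$ and $E_2G+XE_1=\omega_1$. The part of the bracket without $\eta$ is
then $h_1\bT_sE_2-\omega_1/\cJ$. The part with $\eta$ is its image under
$1\leftrightarrow2$. There is no term without logarithms, so $b_s=0$, and
\begin{equation}
\frac{e_{st}}K=-\frac{\bT_sE_2}t-\frac{\omega_1}u,\qquad
\frac{e_{su}}K=\frac{\bT_sE_1}u+\frac{\omega_2}t .
\end{equation}
The other channels are obtained by permuting the three chiral legs cyclically. The
combination $\FB/(sK)=E_2/(st)-E_1/(su)$ is invariant under this permutation. Hence
$b_t=b_u=0$ and
\[
\frac{e_{tu}}{sK}=-\frac{\bT_tE_1}{tu}-\frac{\omega_3}{st}.
\]
Finally, in $\bT_tE_1+\bT_uE_2$ the two terms containing structure constants cancel, and
the other two add up to $\omega_3$. So $e_{tu}/K=\bT_tE_1/u-\bT_uE_2/t$. This is
(\ref{coef}) with (\ref{cIII}).

\subsection{Class IV}

The $s$ channel cut is (\ref{Is}) with $Y=0$. In the $u$ channel the process is
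$g^a\lambda^d\to g^c\lambda^b$, with $K=-u\sqrt\kappa$, $R_t=-2G$ and $R_u=2S$, where now
$S=X-G$. The intermediate states $g\lambda$ and $\bar\psi\phi$ give
\[
\cC^J=4(h_{3/2}G-2\eta qX/j)^2+4q\,(U_1-\eta U_2/j)(U_1-\eta U_2/j)^\dagger .
\]
We have $X^2=G^2=\Tr_{\rm adj}(T^aT^cT^bT^d)$ and $GS=-\frac12C_AS$. The absence of
anomalies implies
\[
U_1U_1^\dagger=U_2U_2^\dagger={\cal T}\equiv\Tr_R(T^aT^cT^bT^d).
\]
Also $(U_1-U_2)(U_1-U_2)^\dagger=T_RS$. The term without logarithms is
$\sqrt\kappa\,[12(G^2-GX)-2T_RS]$, so that
\begin{equation}
\hat\cC=-2\sqrt\kappa\,\gamma_VS+\Big[\frac{8\kappa^{3/2}G^2}\sigma
+\frac{12G^2-4{\cal T}}{\sqrt\kappa}\Big]\ln\sigma+8\sqrt\kappa\,GX\ln\kappa .
\end{equation}
This gives $b_u$ of (\ref{coef}), and
$e_{tu}/K=4G^2(1/t+1/u)+(6G^2-2{\cal T})/s$. Since $\bT_uR_t=\bT_tR_u=-4G^2$, we arrive at
(\ref{cIV}). The $t$ channel follows from $3\leftrightarrow4$.

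\section{Appendix: Partial waves}

Let $\nu,\nu'$ be the initial and final helicity differences. Put $\alpha=|\nu-\nu'|$,
$\beta=|\nu+\nu'|$, $M=(\alpha+\beta)/2$, $n=J-M$ and
$\xi=\sigma^{\alpha/2}\kappa^{\beta/2}$. Up to a $J$-independent sign, the Wigner functions
are
\[
d^J=\Big[\frac{n!\,(n+\alpha+\beta)!}{(n+\alpha)!\,(n+\beta)!}\Big]^{1/2}
\xi\,P_n^{(\alpha,\beta)}(1-2\sigma).
\]
We write $f\leftrightarrow f^J$ when $f^J=\int_0^1d\sigma\,f\,d^J$. Exchanging
$\sigma\leftrightarrow\kappa$ and $\alpha\leftrightarrow\beta$ multiplies $f^J$ by
$(-1)^n$. This supplies all the terms containing $\eta$.

The Rodrigues formula and $n$ integrations by parts give
\begin{equation}
\int_0^1d\sigma\,\sigma^p\kappa^\beta P_n^{(\alpha,\beta)}(1-2\sigma)
=\frac{\Gamma(p+1)\,(n+\beta)!\,(\alpha-p)_n}{n!\;\Gamma(p+n+\beta+2)} .
\end{equation}
We expand this around $p=\alpha-1$. For $\alpha=0$ we first subtract the part
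$\sigma<e^{-\Lambda}$. The leading order gives
\begin{equation}
\frac\xi\sigma\leftrightarrow k^J=(\alpha-1)!
\Big[\frac{n!\,(n+\beta)!}{(n+\alpha)!\,(n+\alpha+\beta)!}\Big]^{1/2}\quad(\alpha\ge1),
\qquad\frac\xi\sigma\leftrightarrow h_M\quad(\alpha=0). \label{k}
\end{equation}
The next order gives
\begin{align}
\frac\xi\sigma\,(\Lambda+\ln\sigma-H_{\alpha-1})&\leftrightarrow k^Jh_M&&(\alpha\ge1),
\nonumber\\
\frac{2\xi}\sigma\,(\Lambda+\ln\sigma)&\leftrightarrow h_M^2+\sum_{i=J-M+1}^{J+M}\frac1{i^2}
&&(\alpha=0).
\end{align}
For $M=\frac12,\,1,\,\frac32$ the last sum equals $1/j^2$, $\;2/\cJ+1/\cJ^2$ and
$3q+3q/j^2+4q^2/j^2$.

The remaining transforms are
\begin{equation}
\begin{array}{c|c|l}
(\alpha,\beta)&f^J&f\\ \hline
(0,0)&1/\cJ&-\ln\sigma-1\\
(1,1)&\cJ^{-3/2}&-\sqrt{\sigma/\kappa}\,\ln\sigma\\
(0,2)&1/\cJ&-\kappa^{-1}\ln\sigma-1\\
(0,2)&1/\cJ^2&\sigma\kappa^{-1}\ln\sigma+1\\
(0,1)&1/j^2&-\kappa^{-1/2}\ln\sigma\\
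(0,1)&q&-\sqrt\kappa\,(\ln\sigma+\frac32)\\
(1,0)&q/j&-\sqrt\sigma\,(\ln\sigma+\frac12)\\
(0,3)&q&-\kappa^{-3/2}(\ln\sigma+\kappa+\frac12\kappa^2)\\
(0,3)&q/j^2&\kappa^{-3/2}(\sigma\ln\sigma+\kappa-\frac12\kappa^2)
\end{array}
\end{equation}
A partial wave at which $f^J$ would be singular is absent. For $(\alpha,\beta)=(0,1)$ we
also use $\delta_{j1}\leftrightarrow2\sqrt\kappa$ and $q/j^2=q-1/j^2+\delta_{j1}$.

Each line is verified by differentiation. The operator
\[
{\cal D}=-\partial_\sigma\,\sigma\kappa\,\partial_\sigma
+\frac{\alpha^2}{4\sigma}+\frac{\beta^2}{4\kappa}
\]
has the eigenvalue $\cJ=j^2-\frac14$ on $d^J$. For $\alpha=0$, a term $-\ln\sigma$ in $f$
produces $\delta(\sigma)$, all of whose partial waves equal 1. Applying ${\cal D}$,
${\cal D}+\frac14$ or ${\cal D}-\frac34$ to a line of the table gives $\delta(\sigma)$, the
function $\xi/\sigma$ or the preceding line, up to the absent partial wave. That wave is
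seen to vanish by direct integration.

\end{document}
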